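\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\begin{document}

\begin{center}{\bf\Large Weakly and strongly singular solutions of semilinear\\[2mm] equations for arbitrary stable operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
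\end{center}

\begin{abstract}
Let $L$ be a nondegenerate strictly stable operator of order $2\alpha\in(0,2)$ in $\R^N$, $N\ge2$, whose spectral measure may be singular and nonsymmetric. For $0<p<\frac N{N-2\alpha}$, let $u_k$ solve $Lu+u^p=k\delta_0$ in a bounded domain, with zero exterior data. We prove that $\lim_{k\to\infty}u_k$ is integrable if and only if $p>1+\frac{2\alpha}N$. The limit is then the only strongly singular solution, and we list all nonnegative solutions with an isolated singularity. For $1<p\le1+\frac{2\alpha}N$, the $u_k$ blow up in the whole domain if and only if the spectral measure is not carried by a closed hemisphere. We also find the profile and the rate of blow-up. At $p=1+\frac{2\alpha}N$ the rate is governed by the quantization dimension of the L\'evy measure.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain with $0\in\Omega$. No regularity of $\partial\Omega$ is assumed. Let $\alpha\in(0,1)$ and $0<p<p^*_\alpha:=\frac N{N-2\alpha}$. This paper concerns the behaviour as $k\to\infty$ of the solution $u_k$ of
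\begin{equation}\label{Ek}
Lu+u^p=k\delta_0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c,
\end{equation}
and its relation with the problem
\begin{equation}\label{E*}
Lu+u^p=0\quad\text{in }\Omega\setminus\{0\},\qquad u=0\quad\text{in }\Omega^c.
\end{equation}
Here $L$ is any nondegenerate strictly stable operator of order $2\alpha$:
$$
Lu(x)=\int_{\R^N}\big[u(x)-u(x-y)-\chi(y)\,y\cdot\nabla u(x)\big]d\nu(y)+b\cdot\nabla u(x),
\qquad d\nu(r\theta)=\frac{dr}{r^{1+2\alpha}}\,d\sigma(\theta).
$$
The spectral measure $\sigma$ is a finite positive measure on $\Sp$ whose support spans $\R^N$. If $\alpha<\frac12$, then $\chi=0$ and $b=0$. If $\alpha>\frac12$, then $\chi=1$ and $b=0$. If $\alpha=\frac12$, then $\chi=\one_{B_1}$, $\int\theta\,d\sigma=0$ and $b\in\R^N$. The surface measure with $b=0$ gives $(-\Delta)^\alpha$, normalized as in \cite{CV3}. Equal atoms at the vectors $\pm e_i$ give a multiple of $\sum_i(-\partial_i^2)^\alpha$. For $p>1$ we put
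$$\beta=\frac{2\alpha}{p-1},\qquad p'=\frac p{p-1},$$
so that $\beta>N-2\alpha$, and $\beta<N$ exactly when $p>1+\frac{2\alpha}N$.

For the Laplacian, the problem with a Dirac mass goes back to B\'enilan and Brezis \cite{BB}. V\'eron \cite{V} showed that for subcritical $p>1$ a positive solution with an isolated singularity is either weakly singular, like $u_k$, or strongly singular, like $\lim u_k$. For $L=(-\Delta)^\alpha$, Chen and V\'eron constructed $u_k$ in \cite{CV2}, and a solution $u_s\sim c_0|x|^{-\beta}$ of (\ref{E*}) for $p>1+\frac{2\alpha}N$ in \cite{CV1}. In \cite{CV3}, which is our starting point, they proved under the condition $1+\frac{2\alpha}N\ge\frac{2\alpha}{N-2\alpha}$ that $u_k\to\infty$ in $\Omega$ if $p<1+\frac{2\alpha}N$, and $u_k\to u_s$ if $p>1+\frac{2\alpha}N$. Chen and Yang \cite{CY} obtained this dichotomy for $\Omega=\R^N$ and all $\alpha$, including the critical exponent. They also gave two-sided bounds for $u_1$ at infinity; related decay estimates are in Greco \cite{Gr}. Later, Chen and V\'eron \cite[Theorem G]{CV4} classified the nonnegative solutions of (\ref{E*}) by means of the Caffarelli--Silvestre extension.

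These works rely on pointwise estimates which are not available for general $L$. The Green function may be infinite away from its pole, and the Harnack inequality may fail \cite{BS}. Dunst and Klimsiak \cite{DK} recently treated isolated singularities for general stable operators with a source term. In that case the singularity always reduces to a Dirac mass, and strong singularities of the type studied here do not occur.

The operator $-L^*$ generates a strictly stable process $X$ with L\'evy measure $\nu$. For a bounded open set $D$, let $\tau_D=\inf\{t\ge0:X_t\notin D\}$. The Green potential of a finite measure $\mu$ is defined by
$$\int_{\R^N}f\,\G_D[\mu]\,dx=\E_\mu\int_0^{\tau_D}f(X_t)\,dt.$$
It vanishes outside $D$ and depends only on $\mu|_D$. Throughout, equations are meant in the sense of distributions, inequalities between functions hold a.e., and uniform convergence refers to essential bounds.

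\begin{definition}
$(i)$ A weak solution of (\ref{Ek}) is a function $0\le u\in L^1$ with $u^p\in L^1$ and $u+\G_\Omega[u^p]=k\G_\Omega[\delta_0]$.

\noindent$(ii)$ $\cZ(D)$ is the set of $z\in L^1+L^\infty$ such that $z\le0$ in $D^c$ and, for each $\epsilon>0$, there is a finite measure $\gamma\ge0$ on $D$ with $z\le\epsilon+\G_D[\gamma]$ outside a compact subset of $D$.

\noindent$(iii)$ A solution of (\ref{E*}) is a function $0\le u\in\cZ(\Omega)$ such that $u^p\in L^1_{loc}(\Omega\setminus\{0\})$ and $Lu+u^p=0$ in $\Omega\setminus\{0\}$. It is strongly singular if $u^p$ is not integrable near $0$.
\end{definition}

The condition $u\in\cZ(\Omega)$ expresses the boundary condition. It holds for integrable $u$ which vanish in $\Omega^c$ and tend to $0$ at $\partial\Omega$. We shall see that $u_k$ exists, is unique and increases with $k$. We set $u_\infty=\lim_{k\to\infty}u_k$. We denote by $w_k$ the increasing limit of the solutions of (\ref{Ek}) in the balls $B_R$ as $R\to\infty$, and we set $w_\infty=\lim_{k\to\infty}w_k$. Finally, $\cC$ is the closed convex cone generated by $\supp\sigma$. Thus $\cC=\R^N$ unless $\sigma$ is carried by a closed hemisphere. In particular $\cC=\R^N$ if $\sigma$ is symmetric or $\alpha=\frac12$.

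\begin{teo}\label{T1}
$(i)$ Let $0<p\le1+\frac{2\alpha}N$. Then $u_\infty\notin L^1(\Omega)$. If $\cC=\R^N$, then $u_k\to\infty$ locally uniformly in $\Omega$. If $\cC\ne\R^N$ and $\Omega$ is star-shaped with respect to $0$, then $u_k\to\infty$ locally uniformly in the interior of $\Omega\cap\cC$.

\noindent$(ii)$ Let $1<p<p^*_\alpha$. There is a constant $c=c(L,p)$ such that
$$u_\infty(x)\le c\,\dist(x,\cC)^{-\beta}\qquad\text{in }\Omega\setminus\cC.$$
$(iii)$ Let $1+\frac{2\alpha}N<p<p^*_\alpha$. Then $u_\infty\in L^1(\Omega)$ is a strongly singular solution of (\ref{E*}). Moreover $w_\infty(x)=|x|^{-\beta}\Theta(x/|x|)$ with $0\ne\Theta\in L^p(\Sp)$, and
$$u_\infty\le w_\infty,\qquad w_\infty^p-u_\infty^p\in L^1(\R^N).$$
\end{teo}

So the threshold $1+\frac{2\alpha}N$ does not depend on $\sigma$, even if the process jumps in only finitely many directions. Complete blow-up, however, does not extend to all stable operators: for $1<p\le1+\frac{2\alpha}N$ it occurs if and only if $\cC=\R^N$. In a star-shaped domain the blow-up set is $\Omega\cap\cC$, up to a null set.

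\begin{teo}\label{T2}
If $0<p\le1+\frac{2\alpha}N$, the solutions of (\ref{E*}) are exactly the $u_k$ with $0\le k<\infty$. If $1+\frac{2\alpha}N<p<p^*_\alpha$, they are exactly the $u_k$ with $0\le k\le\infty$.
\end{teo}

We next describe how the blow-up takes place. This is simple for $p\le1$: $u_k=ku_1$ if $p=1$, and $u_k/k\to\G_\Omega[\delta_0]$ if $p<1$, by (\ref{sand}) below. For $p>1$, let $a$ be the density of the absolutely continuous part of $\sigma$, and put
$$K(x)=a(x/|x|)\,|x|^{-N-2\alpha},\qquad m_k=\|u_k\|_{L^1(\Omega)}.$$
With $A=\{1<|y|<8\}$, define
$$V_n=\inf_{1\le\#P\le n}\int_A\dist(y,P)^{2\alpha}\,d\nu(y),\qquad \cN(M)=\inf_{n\ge1}\,(n+MV_n).$$
The numbers $V_n$ are the quantization errors of order $2\alpha$ of $\nu|_A$, see \cite{GL}. If $V_n=n^{-2\alpha/d+o(1)}$, then $d$ is called the quantization dimension.

\begin{teo}\label{T3}
Let $1<p\le1+\frac{2\alpha}N$ and $k\to\infty$.

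\noindent$(i)$ We have $u_k/m_k\to\delta_0$ weakly as measures, $u_k^p/m_k\to\nu$ vaguely in $\Omega\setminus\{0\}$, and
\begin{equation}\label{prof}
m_k^{-1/p}u_k\to K^{1/p}\qquad\text{in }L^1_{loc}(\Omega\setminus\{0\}).
\end{equation}
If $\sigma$ has a continuous density, (\ref{prof}) holds locally uniformly in $\Omega\setminus\{0\}$.

\noindent$(ii)$ If $p<1+\frac{2\alpha}N$, then $w_1\in L^1(\R^N)$ and
$$m_k\sim\|w_1\|_{L^1}\,k^{\frac{N+2\alpha-Np}{N-(N-2\alpha)p}}.$$
$(iii)$ If $p=1+\frac{2\alpha}N$, then
\begin{equation}\label{crit}
\frac{m_k^{2\alpha/(N+2\alpha)}}{\log k}\to\frac1{N+2\alpha}\int_{\Sp}a^{\frac N{N+2\alpha}}\,d\theta.
\end{equation}
Moreover, for every $\sigma$ there is $C$ such that, for large $k$,
\begin{equation}\label{quant}
C^{-1}(\log m_k)^{-1-\frac N\alpha}\le\frac{\cN(m_k)}{m_k}\log k\le C(\log m_k)^2.
\end{equation}
In particular, if $\nu|_A$ has quantization dimension $d$, then $m_k=(\log k)^{1+\frac d{2\alpha}+o(1)}$.
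\end{teo}

For $L=(-\Delta)^\alpha$ and $p=1+\frac{2\alpha}N$, this gives in every domain
$$u_k(x)\sim\Big(\frac{|\Sp|}{N+2\alpha}\log k\Big)^{\frac N{2\alpha}}|x|^{-N},\qquad x\in\Omega\setminus\{0\}.$$
For this operator and $\Omega=\R^N$, the orders of magnitude in Theorem \ref{T3} follow from \cite{CY} by scaling; the exact limits appear to be new. For $\sum_i(-\partial_i^2)^\alpha$ one has $d=1$, so the critical mass grows like $(\log k)^{1+\frac1{2\alpha}+o(1)}$ instead of $(\log k)^{1+\frac N{2\alpha}}$.

Three questions are left open: the blow-up set when $\cC\ne\R^N$ and $\Omega$ is not star-shaped, the sharp powers of $\log m_k$ in (\ref{quant}) when $\sigma$ is singular, and the speed of convergence in Theorem \ref{T1}$(iii)$.

Two arguments are adapted from Marcus and V\'eron \cite{MV}: the concentration of measures in Lemma \ref{conc}, and the convexity argument in Step 4 of Proposition \ref{max}. In place of the Harnack inequality we use a maximum principle in sets of small measure, in the spirit of \cite{BN}.

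Section 2 contains the comparison principles and Section 3 the integral estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5.

\section{Preliminaries}

We first list standard facts on $X$; see \cite{Be,Sa}. The symbol of $L$ has real part at least $c|\xi|^{2\alpha}$. Hence, when $X_0=0$, $X_t$ has a density $h_t(x)=t^{-N/2\alpha}h_1(t^{-1/2\alpha}x)$ with $h_1\in C_0(\R^N)$. The function $G=\int_0^\infty h_t\,dt$ is homogeneous of degree $2\alpha-N$. Splitting the integral at $t=1$ gives
\begin{equation}\label{split}
G=G_0+G_1,\qquad G_0\in L^q(\R^N)\ \text{ for }1\le q<p^*_\alpha,\qquad G_1\in C_0(\R^N).
\end{equation}
Below, $D$ is a bounded open set. For a finite measure $\mu$ on $D$, let $\omega_D[\mu]$ be the distribution of $X_{\tau_D}$ when $X_0$ is distributed according to $\mu$; we extend $\omega_D$ and $\G_D$ linearly to signed measures. The measure $\omega_D[\mu]$ is carried by $D^c$ and has the same total mass as $\mu$. Dynkin's formula and the strong Markov property give
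\begin{equation}\label{dyn}
L\G_D[\mu]=\mu-\omega_D[\mu]\quad\text{in }\R^N,\qquad \G_D[\mu]=G*(\mu-\omega_D[\mu]).
\end{equation}
By (\ref{split}), (\ref{dyn}) and the theorems of Riesz--Kolmogorov and Ascoli, $\G_D$ maps bounded sets of measures to relatively compact subsets of $L^q(D)$, for $1\le q<p^*_\alpha$. Let $\mu\ge0$. If the open sets $D_n\Subset D_{n+1}$ exhaust $D$, quasi-left continuity gives $\G_{D_n}[\mu]\uparrow\G_D[\mu]$. Also $\G_{B_R}[\mu]\uparrow G*\mu$ as $R\to\infty$.

For $\xi\in C_c^\infty$ we have $L^*\xi\in L^1\cap C_0$, so $Lz$ is a distribution for every $z\in L^1+L^\infty$. Note that
\begin{equation}\label{out}
z\ge0,\quad z=0\text{ in an open set }O\quad\Longrightarrow\quad Lz=-z*\nu\le0\text{ in }O.
\end{equation}
We fix mollifiers $0\le j_\epsilon\in C_c^\infty(B_\epsilon)$ and a function $\eta\in C_c^\infty(B_1)$ with $\one_{B_{1/2}}\le\eta\le1$, and put $\eta_r=\eta(\cdot/r)$. By scaling,
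\begin{equation}\label{cut}
|L^*\eta_r|\le Cr^{-2\alpha},\qquad L^*\eta_r\le0\ \text{ in }B_r^c,\qquad\|L^*\eta_r\|_{L^1}\le Cr^{N-2\alpha}.
\end{equation}
The same bounds hold for $\xi\eta_r$ if $0\le\xi\in C_c^\infty$ is fixed and $r\le1$.

\begin{lemma}\label{kato}
Let $z\in L^1+L^\infty$ satisfy $Lz\le f+\mu$ in an open set $O$, where $f\in L^1_{loc}(O)$ and $\mu\ge0$ is a Radon measure on $O$.

\noindent$(i)$ Kato's inequality $Lz_+\le f\one_{\{z>0\}}+\mu$ holds in $O$.

\noindent$(ii)$ Let $O=D$, or $O=D\setminus\{0\}$ with $0\in D$. Assume that $z\in\cZ(D)$, that $\mu$ is finite and that $f_+\one_{\{z>0\}}\in L^1$. Then $f\one_{\{z>0\}}$ is locally integrable in $O\cup D^c$, and Kato's inequality holds there, the right-hand side being extended by zero.

\noindent$(iii)$ If in addition $O=D$, then $\int_{\{z>0\}}f\,dx+\mu(D)\ge0$. If also $f\le0$ on $\{z>0\}$, then $z\le\G_D[\mu]$.
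\end{lemma}
\pf $(i)$ Let $\Phi$ be smooth and convex, with $\Phi=0$ on $\R_-$ and $\Phi'\le1$. For $z_\epsilon=z*j_\epsilon$, convexity gives
$$L\Phi(z_\epsilon)\le\Phi'(z_\epsilon)Lz_\epsilon\le\Phi'(z_\epsilon)(f*j_\epsilon)+\mu*j_\epsilon$$
at distance more than $\epsilon$ from $O^c$. Let $\epsilon\to0$, and then $\Phi'\uparrow\one_{(0,\infty)}$.

$(ii)$ Take $\epsilon$ and $\gamma$ as in the definition of $\cZ(D)$, and put $H_n=\G_D[\gamma]-\G_{D_n}[\gamma]$. Then $H_n\downarrow0$, and $LH_n\ge0$ in $D$ by (\ref{dyn}). For large $n$ the function $z_n=(z-\epsilon-H_n)_+$ vanishes outside $\overline{D_n}$. The inequality $Lz_n\le f\one_{\{z_n>0\}}+\mu$ holds in $O$ by $(i)$, and outside $\overline{D_n}$ by (\ref{out}). Hence it holds in $O\cup D^c$. Let $n\to\infty$ and then $\epsilon\to0$, using monotone convergence.

$(iii)$ Since $z_+\in L^1$, the first claim follows by testing with $\eta_R$ and letting $R\to\infty$. For the second, $(ii)$ shows that $v=(z-\G_D[\mu])_+\in L^1$ satisfies $Lv\le0$ in $\R^N$. Testing with $\eta_R$ gives $Lv=0$, and the Fourier transform gives $v=0$.\epf

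\begin{lemma}\label{mean}
Let $X_0=0$ and $\tau=\tau_{B_r}$. Suppose that $0\le z\in L^1+L^\infty$ and $Lz\le c$ in $O$, where $c\ge0$ is a constant. Then for $t>0$ and a.e. $x$ with $\dist(x,O^c)>r$,
$$z(x)\le\|h_t\|_{L^\infty}\int_{B_r(x)}z+\E\big[z(x-X_\tau);\,\tau\le t\big]+ct.$$
Moreover $\tau>0$ a.s., and $\E|X_\tau|^s<\infty$ for $0<s<2\alpha$.
\end{lemma}
\pf Apply Dynkin's formula to $(z*j_\epsilon)(x-\cdot)$ and let $\epsilon\to0$. This gives $z(x)\le\E z(x-X_{t\wedge\tau})+ct$. On $\{\tau>t\}$ we have $X_t\in B_r$, whence the inequality. Right continuity of the paths gives $\tau>0$. Dynkin's formula for $1-\eta_R$ gives $\mathbb P(|X_\tau|\ge R)\le CR^{-2\alpha}\E\tau$.\epf

\begin{lemma}\label{exist}
For each finite measure $\mu\ge0$ on $D$ there is a unique $u=U_D[\mu]\ge0$ with $u+\G_D[u^p]=\G_D[\mu]$. It satisfies
\begin{equation}\label{sand}
\G_D[\mu]-\G_D\big[(\G_D[\mu])^p\big]\le u\le\G_D[\mu],
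\end{equation}
and has the following properties.

\noindent$(i)$ $u\le v$ whenever $0\le v\in L^1+L^\infty$, $v^p\in L^1_{loc}(D)$ and $Lv+v^p\ge\mu$ in $D$. In particular $U_D[\mu]$ increases with $\mu$ and with $D$.

\noindent$(ii)$ $Lu+u^p=\mu-\omega$ in $\R^N$, where $\omega$ is a nonnegative measure on $D^c$ which increases with $\mu$, and $\int u^p+\omega(\R^N)=\mu(D)$.
\end{lemma}
\pf The map $v\mapsto\G_D[\mu-\min(v_+,\G_D[\mu])^p]$ is continuous on $L^1(D)$ and has relatively compact range. By Schauder's theorem it has a fixed point $u$, and $u\le\G_D[\mu]$. Since $L(-u)\le u_+^p$ in $D$, Lemma \ref{kato}$(iii)$ gives $u\ge0$. Thus $u$ is a solution, and (\ref{sand}) follows. Lemma \ref{kato}$(iii)$ for $u-v$ proves $(i)$ and uniqueness. The identities in $(ii)$ follow from (\ref{dyn}) with $\omega=\omega_D[\mu-u^p]$. Lemma \ref{kato}$(ii)$ for $u$ gives $\omega\ge0$. Applied to $U_D[\mu']-U_D[\mu]$ with $\mu'\ge\mu$, it gives the monotonicity of $\omega$.\epf

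We write $U_D[\infty\delta_x]=\lim_{k\to\infty}U_D[k\delta_x]$.

\begin{lemma}\label{conc}
Let $0\le v_n\in L^1+L^\infty$ satisfy $v_n^p\in L^1_{loc}(D)$ and $Lv_n+v_n^p\ge\mu_n\ge0$ in $D$. Suppose that $x\in D$ and that $\mu_n(B_r(x))\to\infty$ for every small $r>0$. Then $\sup_nv_n\ge U_D[\infty\delta_x]$.
\end{lemma}
\pf Fix $k$. For large $n$ there are measures $0\le\tilde\mu_n\le\mu_n$ of mass $k$ carried by balls $B_{r_n}(x)$ with $r_n\to0$. We have $U_D[\tilde\mu_n]\le v_n$. By compactness of $\G_D$, a subsequence of $U_D[\tilde\mu_n]$ converges a.e. and in $L^{\max(1,p)}$ to some $u\ge0$. Then $u\le\sup v_n$ and $Lu+u^p=k\delta_x$ in $D$. By Lemma \ref{exist}$(i)$, $u\ge U_D[k\delta_x]$.\epf

\begin{lemma}\label{boch}
Let $0\in D$. Let $0\le v\in L^1+L^\infty$ satisfy $v^p\in L^1_{loc}(D\setminus\{0\})$ and $Lv+v^p\ge0$ in $D\setminus\{0\}$. If $v^p$ is integrable near $0$, then $Lv+v^p\ge0$ in $D$. Otherwise $v\ge U_D[\infty\delta_0]$.
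\end{lemma}
\pf Put $v_n=\min(v,n)$ and $\mu_n=Lv_n+v_n^p$. Kato's inequality for $n-v$ gives $\mu_n\ge0$ in $D\setminus\{0\}$. Test with $\xi(1-\eta_r)$, where $0\le\xi\in C_c^\infty(D)$, and let $r\to0$. Since $v_n$ is bounded and $N>2\alpha$, (\ref{cut}) shows that $\mu_n\ge0$ in $D$. In the first case, let $n\to\infty$. In the second case
$$\int\eta_r\,d\mu_n\ge\int v_n^p\eta_r-\int v\,|L^*\eta_r|\to\infty$$
for each small $r$, and Lemma \ref{conc} applies.\epf

\section{Integral estimates}

Let $\cS$ be the set of compactly supported functions $0\le u\in L^1(\R^N)$ such that $u^p\in L^1_{loc}(\R^N\setminus\{0\})$ and $Lu+u^p\le0$ in $\R^N\setminus\{0\}$. By Lemma \ref{kato}$(ii)$, it contains every solution of (\ref{E*}), in particular $u_k$. We write $m_u(R)=\int_{B_R}u$.

\begin{lemma}\label{mass}
Let $p>1$, and let $u$ be the limit of a nondecreasing sequence in $\cS$. If $u\in L^1_{loc}(\R^N)$, then for all $R>0$,
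\begin{gather}
\int_{B_R^c}u^p\le CR^{-2\alpha}m_u(R),\label{m1}\\
m_u(2R)^{1/p'}\le m_u(R)^{1/p'}+CR^{(N-\beta)/p'},\label{m2}
\end{gather}
where $C=C(L,p)$. If $\beta<N$, local integrability is automatic and $m_u(R)\le CR^{N-\beta}$.
\end{lemma}
\pf By monotone convergence we may assume $u\in\cS$. Test the inequality with $\eta_{R'}-\eta_R$ and let $R'\to\infty$. We get $\int u^p(1-\eta_R)\le\int uL^*\eta_R$, and (\ref{m1}) follows from (\ref{cut}). Since $2\alpha/p=\beta/p'$, H\"older's inequality gives
$$m_u(2R)-m_u(R)\le CR^{(N-\beta)/p'}m_u(R)^{1/p}.$$
The concavity of $t\mapsto t^{1/p'}$ yields (\ref{m2}). If $\beta<N$, sum (\ref{m2}) over the radii $2^{-j}R$ and use $m_u(0^+)=0$.\epf

By Lemma \ref{exist}, $w_k\le kG$, $\int w_k^p\le k$ and $Lw_k+w_k^p=k\delta_0$ in $\R^N$. For $p>1$, uniqueness in balls gives
\begin{equation}\label{scal}
w_k(x)=\lambda^\beta w_1(\lambda x),\qquad k=\lambda^{\beta+2\alpha-N}.
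\end{equation}
Hence $w_\infty$ is homogeneous of degree $-\beta$, with values in $[0,\infty]$, and it is not zero. Let $\omega_k$ be the measure associated with $u_k$ in Lemma \ref{exist}$(ii)$.

\begin{lemma}\label{whole}
We have $U_D[k\delta_0]\le u_k+\G_D[\omega_k]$ for every $D\supset\Omega$, and $0\le w_k-u_k\le G*\omega_k$. Moreover
\begin{equation}\label{Lp}
\int_{\R^N}(w_k^p-u_k^p)\le\omega_k(\R^N)\le C_\Omega\,m_k.
\end{equation}
For $p>1$ it follows that $\|w_k-u_k\|_{L^p}\le Cm_k^{1/p}$.
\end{lemma}
\pf The first inequality is Lemma \ref{kato}$(iii)$ for $U_D[k\delta_0]-u_k$, with $\mu=\omega_k|_D$. The second follows by taking $D=B_R$ and letting $R\to\infty$. Next, $\int w_k^p\le k=\int u_k^p+\omega_k(\R^N)$. Fix $B_r\subset\Omega$ and test the equation $Lu_k+u_k^p+\omega_k=k\delta_0$ with $1-\eta_r$, as in Lemma \ref{mass}. This gives $\omega_k(\R^N)\le Cr^{-2\alpha}m_k$. Finally, $(w_k-u_k)^p\le w_k^p-u_k^p$ if $p>1$.\epf

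\section{The limit of weakly singular solutions}

\subsection{The case $p\in(0,1+\frac{2\alpha}N]$}

\begin{lemma}\label{nonint}
If $p\le1+\frac{2\alpha}N$, then $\int_{B_r}U_{B_r}[\infty\delta_0]=\infty$ for every $r>0$.
\end{lemma}
\pf Take $\Omega=B_r$. If $p\le1$ and $k\ge1$, then $ku_1$ is a subsolution of (\ref{Ek}), so $u_k\ge ku_1$ by Lemma \ref{kato}$(iii)$. Let $p>1$, so that $\beta\ge N$. If $m_k$ were bounded, Lemma \ref{whole} would give $w_\infty\in L^1(B_r)$. This is impossible for a nonzero function homogeneous of degree $-\beta$.\epf

\noindent{\bf Proof of Theorem \ref{T1}$(i)$.} Let $\Sigma$ be the set of points of $\Omega$ near which $u_\infty$ is not integrable. It is closed in $\Omega$, and $0\in\Sigma$ by Lemmas \ref{nonint} and \ref{exist}$(i)$.

\smallskip\noindent{\it Step 1: one jump.} Let $x_0\in\Sigma$, $0\ne y\in\supp\nu$ and $x_1=x_0+y$. Suppose that $B=B_\delta(x_1)\subset\Omega$ and $\delta<|y|/3$. We claim that
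\begin{equation}\label{jump}
u_\infty\ge U_B[\infty\delta_{x_1}].
\end{equation}
Put $g_k=u_k\one_{B_\delta(x_0)}$ and $v_k=u_k-g_k$. By (\ref{out}), $Lv_k+v_k^p\ge g_k*\nu$ in $B$. For $r<\delta/2$,
$$\int_{B_{2r}(x_1)}g_k*\nu\ge\nu(B_r(y))\int_{B_r(x_0)}u_k\to\infty.$$
Lemma \ref{conc} gives (\ref{jump}). By Lemma \ref{nonint}, applied in arbitrarily small balls, $x_1\in\Sigma$.

\smallskip\noindent{\it Step 2: chains of jumps.} Let $x\in\Sigma$ and $z=y_1+\dots+y_J$ with $0\ne y_j\in\supp\nu$, and suppose that the segment $[x,x+z]$ lies in $\Omega$. Starting from $x$, repeat $n$ times the jumps $y_1/n,\dots,y_J/n$. For large $n$ the chain stays in $\Omega$, so $x+z\in\Sigma$. Such sums $z$ are dense in $\cC$ and $\Sigma$ is closed in $\Omega$, so the conclusion holds for all $z\in\cC$ with $[x,x+z]\subset\Omega$. If $\cC=\R^N$, then $\Sigma$ is also open, hence $\Sigma=\Omega$. If $\Omega$ is star-shaped, then $\Sigma\supset\Omega\cap\cC$.

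\smallskip\noindent{\it Step 3: $u_\infty=\infty$ a.e. in the interior of $\Sigma$.} Let $B_{8\delta}(\bar x)\subset\Sigma$, and fix $y\in\supp\nu$ with $|y|=4\delta$. Put $U=U_{B_\delta}[\infty\delta_0]$. By (\ref{jump}), $u_\infty\ge U(\cdot-x_1)$ a.e., for each $x_1\in B_{2\delta}(\bar x)$. Integrating in $x_1$, we obtain $|B_{2\delta}|\,u_\infty(x)\ge\int U=\infty$ for a.e. $x\in B_\delta(\bar x)$.

\smallskip\noindent{\it Step 4: uniformity.} Let $\overline{B_{2r}(\bar x)}$ lie in the interior of $\Sigma$, and fix $n\ge1$. By Kato's inequality, $z_k=(n-u_k)_+$ satisfies $Lz_k\le n^p$ in $\Omega$. Lemma \ref{mean} gives
$$z_k\le\|h_t\|_{L^\infty}\int_{B_{2r}(\bar x)}z_k+n\,\mathbb P(\tau\le t)+n^pt\qquad\text{in }B_r(\bar x).$$
Choose $t$ so that the last two terms add up to at most $n/4$. The integral tends to $0$ by Step 3. Hence $u_k\ge n/2$ in $B_r(\bar x)$ for large $k$.\epf

\noindent{\bf Proof of Theorem \ref{T1}$(ii)$.} We may assume $\cC\ne\R^N$, so $\alpha\ne\frac12$. Given $x_0\notin\cC$, choose a unit vector $e$ with $e\cdot y\le0$ on $\cC$ and $e\cdot x_0=\dist(x_0,\cC)$. Put $H=\{e\cdot x>\epsilon\}$ and $\psi(x)=(e\cdot x-\epsilon)^{-\beta}$. If $x\in H$ and $y\in\supp\nu$, then $x-y\in H$. Thus the values of $L$ in $H$ involve only points of $H$. By scaling, $|L\psi|\le c^{p-1}\psi^p$ in $H$ for some $c=c(L,p)>0$.

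By Jensen's inequality, $v=u_k*j_\epsilon\in C_c^\infty$ satisfies $Lv+v^p\le0$ in $H$. If $v-c\psi$ were positive somewhere in $H$, it would have a positive maximum over $H$. At that point
$$0\le L(v-c\psi)\le-v^p+c^p\psi^p<0,$$
which is absurd. So $v(x_0)\le c(\dist(x_0,\cC)-\epsilon)^{-\beta}$ whenever $\epsilon<\dist(x_0,\cC)$. Let $\epsilon\to0$ and $k\to\infty$.\epf

\subsection{The case $p\in(1+\frac{2\alpha}N,\frac N{N-2\alpha})$}

In this subsection $N-2\alpha<\beta<N$. By Lemma \ref{mass}, $w_\infty\in L^1(B_1)$ and $w_\infty\in L^p(B_1^c)$. So $w_\infty$ belongs to $L^1+L^\infty$, solves the equation in $\R^N\setminus\{0\}$, and has the form stated in Theorem \ref{T1}$(iii)$. Since $\beta p>N$, the function $w_\infty^p$ is not integrable near $0$. The next result takes the place of the Keller--Osserman estimate.

\begin{proposition}\label{max}
Every $u\in\cS$ satisfies $u\le w_\infty$.
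\end{proposition}
\pf Write $w=w_\infty$.

\smallskip\noindent{\it Step 1: the envelope of $\cS$.} If $u,v\in\cS$, then $\mu=-Lv-v^p$ is a nonnegative measure in $\R^N\setminus\{0\}$. Kato's inequality gives
$$L(u-v)_+\le(v^p-u^p)\one_{\{u>v\}}+\mu$$
there. Adding $Lv$, we find that $\max(u,v)\in\cS$. Hence the essential supremum $\bar w$ of $\cS$ is the limit of a nondecreasing sequence in $\cS$. By Lemma \ref{mass}, $\bar w\in L^1+L^\infty$, $\bar w^p$ is integrable away from $0$, and $L\bar w+\bar w^p\le0$ in $\R^N\setminus\{0\}$. Since $\cS$ is invariant under $u\mapsto\lambda^\beta u(\lambda\,\cdot)$, the function $\bar w$ is homogeneous of degree $-\beta$. Clearly $\bar w\ge w$.

\smallskip\noindent{\it Step 2: $\bar w=0$ a.e. on $\{w=0\}$.} The set $\Gamma=\{G>0\}=\bigcup_{t>0}\{h_t>0\}$ is an open cone. It is stable under addition because $h_{t+s}=h_t*h_s$. So it is convex, and $|\partial\Gamma|=0$. By (\ref{sand}), $U_{B_R}[k\delta_0]/k\to\G_{B_R}[\delta_0]$ a.e. as $k\to0$. Therefore $w>0$ a.e. in $\Gamma$.

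On the other hand, if $u\in\cS$, then $L(u*j_\epsilon)\le C_\epsilon\one_{B_\epsilon}$ in $\R^N$. Lemma \ref{kato}$(iii)$ in a large ball gives $u*j_\epsilon\le C_\epsilon G*\one_{B_\epsilon}$, and the right-hand side vanishes outside $\Gamma+B_\epsilon$. Thus $u=0$ a.e. outside $\overline\Gamma$, and the same holds for $\bar w$.

\smallskip\noindent{\it Step 3: $\bar w\le Mw$ for some $M$.} For $M\ge1$, put $z=(\bar w-Mw)_+$. We have $Mw^p-\bar w^p\le0$ on $\{z>0\}$, so Kato's inequality gives $Lz\le0$ in $\R^N\setminus\{0\}$. Let
$$I=\int_{B_2\setminus B_1}z,\qquad E_M=\{z>0\}\cap(B_2\setminus B_1).$$
By homogeneity, $\int_{B_R}z=CR^{N-\beta}I$ for all $R$. We apply Lemma \ref{mean} with $r=\frac12$ and integrate over $E_M$:
$$I\le CI\Big(\|h_t\|_{L^\infty}|E_M|+\E\big[(2+|X_\tau|)^{N-\beta};\,\tau\le t\big]\Big),$$
with $C$ independent of $M$ and $t$. Since $N-\beta<2\alpha$, the expectation tends to $0$ as $t\to0$. By Step 2, $|E_M|\to0$ as $M\to\infty$. Choosing first $t$ and then $M$, we obtain $I\le I/2$. So $z=0$.

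\smallskip\noindent{\it Step 4: conclusion.} Put $\epsilon=\frac1{2M}$ and $v=(1+\epsilon)w-\epsilon\bar w$. Then $\frac12w\le v\le w$. By convexity, $(1+\epsilon)w^p\le v^p+\epsilon\bar w^p$, so $Lv+v^p\ge0$ in $\R^N\setminus\{0\}$. As $v^p$ is not integrable near $0$, Lemma \ref{boch} gives $v\ge U_{B_R}[\infty\delta_0]$ for every $R$. Hence $v\ge w$, that is, $\bar w\le w$.\epf

\noindent{\bf Proof of Theorem \ref{T1}$(iii)$.} Since $u_\infty\le w_\infty$, the masses $m_k$ are bounded and $u_\infty$ solves the equation in $\Omega\setminus\{0\}$. By Lemmas \ref{exist} and \ref{whole}, the measures $\omega_k$ increase to a finite measure $\omega_\infty$ on $\Omega^c$, and
\begin{equation}\label{diff}
0\le w_\infty-u_\infty\le G*\omega_\infty.
\end{equation}
By (\ref{Lp}) and Fatou's lemma, $w_\infty^p-u_\infty^p\in L^1$. In particular $u_\infty^p$ is not integrable near $0$.

It remains to check the boundary condition. Take a ball $B\Subset\Omega$ centered at $0$, and let $\omega_\infty^B$ be the analogue of $\omega_\infty$ for $B$. Lemma \ref{whole}, applied to the pair $B\subset\Omega$, gives $u_\infty\le\G_\Omega[\omega^B_\infty]$ outside $\overline B$. So $u_\infty\in\cZ(\Omega)$.\epf

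\subsection{Proof of Theorem \ref{T2}}

The functions listed in the theorem are solutions. Conversely, let $u$ solve (\ref{E*}).

Suppose first that $u^p$ is integrable near $0$. By Lemma \ref{boch}, $Lu+u^p$ is a nonnegative distribution in $\Omega$ supported at $0$. It therefore equals $k\delta_0$ for some $k\ge0$. Lemma \ref{kato}$(iii)$, applied to $\pm(u-u_k)$, gives $u=u_k$.

Otherwise $u\ge u_\infty$ by Lemma \ref{boch}. Since $u\in L^1$, Theorem \ref{T1}$(i)$ forces $p>1+\frac{2\alpha}N$. The function $z=u-u_\infty\ge0$ belongs to $\cZ(\Omega)$, and $Lz\le0$ in $\Omega\setminus\{0\}$. Proposition \ref{max} and (\ref{diff}) give $z\le G*\omega_\infty$. Now $G*\one_{B_1}\in C_0(\R^N)$ by (\ref{split}), and $\omega_\infty$ does not charge $0$. Hence
$$r^{-2\alpha}\int_{B_r}z\le\int(G*\one_{B_1})(-y/r)\,d\omega_\infty(y)\to0\qquad\text{as }r\to0.$$
For $0\le\xi\in C_c^\infty(\Omega)$, (\ref{cut}) gives
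$$\int zL^*\xi\le\int zL^*(\xi\eta_r)\le Cr^{-2\alpha}\int_{B_r}z\to0.$$
So $Lz\le0$ in $\Omega$, and $z=0$ by Lemma \ref{kato}$(iii)$.\epf

\section{The rate of blow-up}

In this section $1<p\le1+\frac{2\alpha}N$, so $\beta\ge N$ and $m_k\to\infty$. Let $m(R)=\int_{B_R}w_1$, and let $\lambda$ be related to $k$ by (\ref{scal}). Then
$$\int_{B_r}w_k=\lambda^{\beta-N}m(\lambda r).$$

\subsection{Proof of Theorem \ref{T3} $(i)$ and $(ii)$}

{\it Step 1: concentration of the mass.} If $\beta>N$, summing (\ref{m2}) over the radii $2^j$ shows that $m$ is bounded. If $\beta=N$, then $m(R)\to\infty$ because $m_k\to\infty$, and (\ref{m2}) gives $m(2R)/m(R)\to1$. In both cases $m(\lambda r)/m(\lambda)\to1$ for every $r>0$. By Lemma \ref{whole}, $\|w_k-u_k\|_{L^p}=o(m_k)$. It follows that
\begin{equation}\label{mk}
m_k\sim\lambda^{\beta-N}m(\lambda),\qquad\int_{B_r}u_k\sim m_k\quad\text{for every }r>0.
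\end{equation}
This proves that $u_k/m_k\to\delta_0$. It also proves $(ii)$, since
$$\frac{\beta-N}{\beta+2\alpha-N}=\frac{N+2\alpha-Np}{N-(N-2\alpha)p}.$$

Let $W_k$ denote either $u_k$ or $w_k$. For $\xi\in C_c^\infty(\Omega\setminus\{0\})$ we have $L^*\xi\in C_0\cap L^{p'}$. Hence
\begin{equation}\label{vague}
\frac1{m_k}\int W_k^p\,\xi=-\frac1{m_k}\int W_kL^*\xi\to-L^*\xi(0)=\int\xi\,d\nu.
\end{equation}

\noindent{\it Step 2: the lower bound.} Fix a ball $B\Subset\Omega\setminus\{0\}$ and $0<r<\frac12\dist(0,B)$. Put
$$\epsilon_k=m_k^{-1/p'},\qquad v_k=m_k^{-1/p}u_k\one_{B_r^c},\qquad f_k=m_k^{-1}(u_k\one_{B_r})*K.$$
By (\ref{out}), $\epsilon_kLv_k+v_k^p\ge f_k$ in $B$. By (\ref{mk}), $f_k\to K$ in $L^1(B)$. For $0\le\phi\in C_c^\infty(B)$, apply the first claim of Lemma \ref{kato}$(iii)$ to $\phi-v_k$. It gives
\begin{equation}\label{low}
\int_B(\phi^p-v_k^p)_+\le\int_{\{\phi>0\}}(\epsilon_kL\phi+\phi^p-f_k)_+.
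\end{equation}
Let $k\to\infty$, and then $\phi\to K^{1/p}$ in $L^p(B)$. Since $W_k\ge u_k$, we obtain
$$(K^{1/p}-m_k^{-1/p}W_k)_+\to0\qquad\text{in }L^p(B).$$
By (\ref{vague}), $m_k^{-1/p}W_k$ is bounded in $L^p(B)$. Any weak limit $v$ satisfies $v^p\,dx\le\nu$, and hence $v\le K^{1/p}$. The identity $|t|=t+2(-t)_+$ now gives
\begin{equation}\label{both}
m_k^{-1/p}W_k\to K^{1/p}\qquad\text{in }L^1_{loc}(\Omega\setminus\{0\}).
\end{equation}

\noindent{\it Step 3: continuous densities.} Assume that $d\sigma=a\,d\theta$ with $a$ continuous. Then $f_k\to K$ uniformly in $B$. If $\phi^p<K$ on $\supp\phi$, the right-hand side of (\ref{low}) vanishes for large $k$, and $v_k\ge\phi$. This gives the locally uniform lower bound.

For the upper bound, take $B_{2r}(x_0)\Subset\Omega$ with $|x_0|>4r$, and put
$$\Lambda=\sup_{B_{3r}(x_0)}K^{1/p},\qquad\psi(x)=(r^2-|x-x_0|^2)^{-\beta}.$$
Fix $\delta>0$. For $\epsilon<r$, the function $v=m_k^{-1/p}u_k*j_\epsilon$ satisfies $\epsilon_kLv+v^p\le0$ in $B_r(x_0)$. Also $\epsilon_kv$ is a probability density, whose mass outside $B_{2r}$ is at most $\vartheta_k=m_k^{-1}\int_{B_r^c}u_k$, and $\vartheta_k\to0$.

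Suppose that $v-\Lambda-\delta\psi$ has a positive maximum over $B_r(x_0)$ at $x$, and let $s=r-|x-x_0|$. We compare $v$ with $\delta\psi$ for the jumps $|y|<s/2$, and use $\nabla v(x)=\delta\nabla\psi(x)$. This gives
\begin{align*}
v(x)^p&\le C\epsilon_k\delta s^{-\beta-2\alpha}+\int_{|y|\ge s/2}\epsilon_kv(x-y)K(y)\,dy\\
&\le C\epsilon_k\delta s^{-\beta-2\alpha}+\Lambda^p+C\vartheta_ks^{-N-2\alpha}.
\end{align*}
Since $\beta p=\beta+2\alpha\ge N+2\alpha$, the right-hand side is at most $\Lambda^p+\delta^p\psi(x)^p$ for large $k$, uniformly in $x$ and $\epsilon$. This contradicts $v(x)>\Lambda+\delta\psi(x)$. Thus $m_k^{-1/p}u_k\le\Lambda+\delta\psi$ in $B_r(x_0)$ for large $k$. As $r$ and $\delta$ are arbitrarily small, the upper bound follows.\epf

\subsection{Proof of Theorem \ref{T3} $(iii)$}

Now $\beta=N$, $k=\lambda^{2\alpha}$ and $p'=\frac{N+2\alpha}{2\alpha}$. The function $m$ does not depend on $\Omega$, so we may compute it with $\Omega=B_3$. By (\ref{both}) for $w_k$ and by (\ref{mk}),
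$$m(2\lambda)-m(\lambda)=\int_{B_2\setminus B_1}w_k=m(\lambda)^{1/p}\Big(\log2\int_{\Sp}a^{1/p}\,d\theta+o(1)\Big).$$
Therefore
$$m(2\lambda)^{1/p'}-m(\lambda)^{1/p'}\to\frac{\log2}{p'}\int_{\Sp}a^{1/p}\,d\theta.$$
Summing over dyadic values of $\lambda$ and using (\ref{mk}), we obtain (\ref{crit}).

We turn to (\ref{quant}). The function $\cN$ is nondecreasing and $\cN(M)/M$ is nonincreasing. Also $1\le\cN(M)\le CM$ for $M\ge1$. Since $\nu|_A$ has infinite support, $V_n>0$ for all $n$, and so $\cN(M)\to\infty$.

\smallskip\noindent{\it Step 1: the first inequality.} Let $M=m_k$ be large, and put
$$r=M^{-1/2\alpha},\qquad F=\sup_{R>0}\int_{B_{2R}\setminus B_R}u_k<\infty.$$
Choose a set $P\subset\overline{B_8}$ of $n$ points such that $n+M\int_A\dist(y,P)^{2\alpha}d\nu\le2\cN(M)$. Define
$$\rho_z(x)=(r^2+|x-z|^2)^{1/2},\qquad\rho=\Big(\sum_{z\in P}\rho_z^{-N}\Big)^{-1/N}.$$
We have $\nabla\rho=\sum(\rho/\rho_z)^{N+1}\nabla\rho_z$ and $\sum(\rho/\rho_z)^N=1$. Consequently
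$$|\nabla\rho|\le1,\qquad|D^2\rho|\le C/\rho,\qquad rn^{-1/N}\le\rho\le r+\dist(\cdot,P).$$
Fix $\zeta\in C_c^\infty(\{\frac32<|x|<7\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_4\setminus B_2$, and put $\xi=\zeta\rho^{2\alpha}$. Then
$$|L^*\xi(x)|\le\begin{cases}C\cN(M)/M&\text{if }|x|<r,\\ C\log M&\text{if }r\le|x|\le16,\\ C|x|^{-2\alpha}&\text{if }|x|>16.\end{cases}$$
In the first and third cases $|L^*\xi(x)|=\int\xi(x+y)\,d\nu(y)$. In the first, only $y\in A$ contribute, and $\rho(x+y)\le2r+\dist(y,P)$. In the third, only $|y|>|x|/2$ contribute. In the second case, the jumps $|y|<\rho(x)/2$ and the gradient terms contribute $O(1)$, by Taylor's formula. For the other jumps, $\xi(x)+\xi(x+y)\le C\min(|y|^{2\alpha},1)$. They contribute at most $C(1+|\log\rho(x)|)\le C\log M$.

For any $R>0$, the function $v=R^Nu_k(R\,\cdot)$ belongs to $\cS$. It has mass $M$, and mass at most $F$ on each dyadic annulus. Hence
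$$\int v^p\xi\le\int v\,|L^*\xi|\le C\cN(M)+CF(\log M)^2.$$
On $B_4\setminus B_2$ we have $\xi^{-1/(p-1)}=\sum\rho_z^{-N}$, whose integral there is at most $Cn\log M$. We apply H\"older's inequality to $\int_{B_4\setminus B_2}v$ and take the supremum over $R$:
$$F\le C\big(\cN(M)+F(\log M)^2\big)^{1/p}\big(\cN(M)\log M\big)^{1/p'}.$$
Thus $F\le C\cN(M)(\log M)^{1+N/\alpha}$. Finally $\int_{B_{1/\lambda}}u_k\le k\int_{B_{1/\lambda}}G=C$, and $\Omega\setminus B_{1/\lambda}$ is covered by $O(\log k)$ dyadic annuli. So $M\le C+CF\log k$, which gives the first inequality in (\ref{quant}).

\smallskip\noindent{\it Step 2: a local estimate.} Let $0\le v\in L^1+L^\infty$ satisfy $Lv+v^p\ge f\ge0$ in $B_{2r}(x)$, with $v^p$ locally integrable there. We claim that
\begin{equation}\label{loc}
\int_{B_{2r}(x)}v\ge c\min\Big(1,\ r^{2\alpha}\int_{B_r(x)}f\Big).
\end{equation}
By scaling we may assume $B_r(x)=B_1$. Let $\mu$ be the multiple of $f\one_{B_1}$ with mass $s=\min(s_0,\int_{B_1}f)$. Lemma \ref{exist}$(i)$, (\ref{sand}) and (\ref{split}) give
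$$\int_{B_2}v\ge s\,\E_0\tau_{B_1}-Cs^p.$$
A small fixed $s_0$ yields (\ref{loc}).

\smallskip\noindent{\it Step 3: the second inequality.} Let $R=\lambda/4$ and $M=m(R)$. Put $g=w_k\one_{B_{1/4}}$, which has mass $M$, and $f=g*(\nu|_A)$. By (\ref{out}), $v=w_k-g$ satisfies $Lv+v^p\ge f$ outside $\overline{B_{1/4}}$. For $r\le\frac18$, apply (\ref{loc}) at each $x$ such that $B_r(x)$ meets $\supp f$, and integrate in $x$. The corresponding balls $B_{2r}(x)$ lie in $B_{16}\setminus\overline{B_{1/4}}$. By Jensen's inequality for the concave function $\min(1,\cdot)$ and the probability density $g/M$, we get
\begin{equation}\label{jen}
m(64R)-m(R)\ge cr^{-N}\int_{\R^N}\min\big(1,\ Mr^{2\alpha}\nu(A\cap B_r(x))\big)\,dx.
\end{equation}

We now use an adaptive partition of Birman--Solomjak type \cite{BiS}. Consider the dyadic cubes $Q$ whose side $\ell$ satisfies $2\sqrt N\ell\le\frac18$. Call $Q$ heavy if $M\ell^{2\alpha}\nu(A\cap Q)>1$. By (\ref{jen}) with $r=2\sqrt N\ell$, there are at most $C(m(64R)-m(R))$ heavy cubes of each size. Only $O(\log M)$ sizes can occur.

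The maximal non-heavy cubes which meet $A$ cover $A$. Apart from a bounded number, they are children of heavy cubes. If $P$ is the set of their centers, each of them contributes at most $C$ to $M\int_A\dist(y,P)^{2\alpha}d\nu$. Therefore
$$\cN(M)\le C+C\big(m(64R)-m(R)\big)\log M.$$
Since $\cN(M)\to\infty$, there is $R_0$ such that $m(R_0)\ge e$ and
$$m(64R)-m(R)\ge c\,\frac{\cN(m(R))}{\log m(R)}\qquad\text{for all }R\ge R_0.$$
Because $\cN(M)/M$ is nonincreasing, it follows that
$$m(64R)\ge(1+q)\,m(R)\quad\text{for }R_0\le R\le\lambda,\qquad\text{where }q=\frac{c\,\cN(m(\lambda))}{m(\lambda)\log m(\lambda)}.$$
As $q$ is bounded, iteration gives $\log m(\lambda)\ge cq\log\lambda$ for large $\lambda$. Together with $m_k\sim m(\lambda)$, this is the second inequality in (\ref{quant}).

Finally, if $V_n=n^{-2\alpha/d+o(1)}$, then $\cN(M)=M^{d/(d+2\alpha)+o(1)}$. In this case (\ref{quant}) gives $\log k=m_k^{2\alpha/(d+2\alpha)+o(1)}$, which is the last assertion.\epf

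\begin{thebibliography}{99}
\bibitem{BB} Ph. B\'enilan and H. Brezis, Nonlinear problems related to the Thomas--Fermi equation, {\it J. Evol. Equ.} 3 (2003), 673--770.
\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, {\it Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{Be} J. Bertoin, {\it L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{BiS} M. Sh. Birman and M. Z. Solomjak, Piecewise-polynomial approximations of functions of the classes $W^\alpha_p$, {\it Mat. Sb.} 73 (1967), 331--355.
\bibitem{BS} K. Bogdan and P. Sztonyk, Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian, {\it Studia Math.} 181 (2007), 101--123.
\bibitem{CV1} H. Chen and L. V\'eron, Singular solutions of fractional elliptic equations with absorption, arXiv:1302.1427.
\bibitem{CV2} H. Chen and L. V\'eron, Semilinear fractional elliptic equations involving measures, arXiv:1305.0945.
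\bibitem{CV3} H. Chen and L. V\'eron, Weakly and strongly singular solutions of semilinear fractional elliptic equations, arXiv:1307.7023.
\bibitem{CV4} H. Chen and L. V\'eron, Singularities of fractional Emden's equations via Caffarelli--Silvestre extension, arXiv:2206.04353.
\bibitem{CY} H. Chen and J. Yang, Semilinear fractional elliptic equations with measures in unbounded domain, arXiv:1403.1530.
\bibitem{DK} K. Dunst and T. Klimsiak, Isolated singularities and measure data problems for semilinear equations driven by stable L\'evy operators, arXiv:2607.27954.
\bibitem{GL} S. Graf and H. Luschgy, {\it Foundations of Quantization for Probability Distributions}, Lecture Notes in Math. 1730, Springer, 2000.
\bibitem{Gr} D. Greco, Optimal decay and regularity for a Thomas--Fermi type variational problem, arXiv:2302.12586.
\bibitem{MV} M. Marcus and L. V\'eron, The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case, {\it Arch. Rational Mech. Anal.} 144 (1998), 201--231.
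\bibitem{Sa} K. Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{V} L. V\'eron, Singular solutions of some nonlinear elliptic equations, {\it Nonlinear Anal.} 5 (1981), 225--242.
\end{thebibliography}

\end{document}
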